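\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cpr}{\operatorname{cpr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}

\title{Cyclic polytopes, copositive matrices, and the maximal cp-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15B48, 15A23, 52B12, 90C25}
\keywords{completely positive matrix, cp-rank, copositive matrix, cyclic polytope, Gale's evenness condition, Vandermonde identities}

\begin{document}

\begin{abstract}
The cp-rank of a completely positive matrix is the least number of non-negative symmetric rank-one matrices which add up to it. Its largest value $p_n$ in order $n$ was known up to an error of order $n^{3/2}$. This article determines it up to an additive constant, by showing that $\binom n2-124\le p_n\le\binom n2$ for all $n\ge3$. The lower bound comes from a cone whose normals lie on the rational normal curve. Its extremal rays, given by Gale's evenness condition and the Vandermonde identities, are deformed into the isolated zeros of a copositive matrix, and a bounded number of further rows makes this matrix almost rigid. The upper bound follows from a Carath\'eodory theorem for faces which are invariant under diagonal scalings. It also shows that the cp-rank of a matrix is at most the number of edges plus the number of components of its graph.
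\end{abstract}

\maketitle

This paper applies the geometry of cyclic polytopes to a problem in matrix theory. A real symmetric $n\times n$ matrix $X$ is \emph{completely positive} if
\[
X=u_1u_1^t+\cdots+u_mu_m^t,\qquad u_1,\ldots,u_m\in\R^n_{\ge0},
\]
and the least such $m$ is its \emph{cp-rank} $\cpr(X)$. These matrices form a closed convex cone, over which large classes of non-convex quadratic programs become linear \cite{Burer}. The problem is to find its Carath\'eodory number $p_n$, the largest cp-rank in order $n$; see the list of open problems \cite{BDS}.

Drew, Johnson and Loewy \cite{DJL} conjectured that $p_n=\lfloor n^2/4\rfloor$ for $n\ge4$. This is true for $n=5$ \cite{SBJS}, but Bomze, Schachinger and Ullrich \cite{BSU1,BSU2} disproved it for every $n\ge7$. In the other direction, Carath\'eodory's theorem gives $p_n\le\binom{n+1}2$, which was refined in \cite{HL,BB,SBBJS}. The best general bounds known to us, from \cite{BSU2} and \cite{SBBJS} respectively, are
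\[
\frac{n^2}2-O(n^{3/2})\le p_n\le\binom{n+1}2-4,\qquad n\ge6.
\]
We improve both sides, and prove that
\begin{equation}\label{main}
\binom n2-124\le p_n\le\binom n2\qquad\text{for all }n\ge3.
\end{equation}
Thus $p_n=n^2/2-n/2+O(1)$. The constant $124$ has not been optimised, and we do not determine the exact value of $p_n$.

Our construction is related to the work of P\'u\v cek \cite{Pucek} on factorization structures. It studies cones whose normals lie on factorization curves, such as the rational normal curve, finds their faces by a generalised Gale's evenness condition, and relates their normals by Vandermonde identities. For $N$ normals on the rational normal curve of degree $N-3$, these tools present each extremal ray as an explicit non-negative vector with three non-zero entries. We show that these vectors survive a deformation which removes the rest of the cone. They become the only zeros of a copositive matrix, and their squares span a space of codimension about $2N$. Half of this codimension comes from rescaling coordinates, and cannot be avoided. The other half comes from sliding the points along the curve, and can be removed.

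Two ideas are borrowed. Bounding the cp-rank from below by means of a copositive matrix with finitely many zeros is the method of \cite{BSU1,BSU2}. Writing the entries of such a matrix as cosines follows Hildebrand \cite{H1,H2}.

In Section \ref{s1} we construct the deformation, and obtain $p_n\ge n(n-3)/2$ for odd $n$, and one less for even $n$ (Theorem \ref{simple}). For $n=8,9,10,11$ this gives $19,27,34,44$, in place of the bounds $18,26,27,32$ of \cite{BSU1}. Section \ref{s2} proves the upper bound in \eqref{main} (Theorem \ref{upper}), together with a bound in terms of the graph of a matrix (Theorem \ref{graph}). Section \ref{s3} proves the lower bound (Theorem \ref{lower}), and closes with an open question.

\tableofcontents

\section{Gale matrices}\label{s1}

All matrices denoted by $A$, $B$ or $X$ are real and symmetric. We write $[n]=\{1,\ldots,n\}$, $A(u)=u^tAu$ and $\langle A,X\rangle=\operatorname{tr}(AX)$. A matrix $A$ is \emph{copositive} if $A(u)\ge0$ for all $u\ge0$. A \emph{zero} of $A$ is a non-zero $u\ge0$ with $A(u)=0$, and zeros are always counted up to scale. A set of indices is \emph{semidefinite} if the corresponding principal submatrix is positive semidefinite. The support of a zero of a copositive matrix is semidefinite, because the zero is an interior minimum on its support.

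\subsection{Zeros and the cp-rank}

The first lemma is the principle used in \cite{BSU1,BSU2}, adapted to a prescribed pattern of zero entries.

\begin{lemma}\label{principle}
Let $G$ be a graph on $[n]$. Suppose that $A$ is copositive on every clique of $G$, and that the set $Z$ of zeros of $A$ supported on cliques is finite. Then
\[
p_n\ge d:=\dim\operatorname{span}\{uu^t: u\in Z\}.
\]
\end{lemma}
\begin{proof}
Let $X$ lie in the convex cone generated by the $uu^t$, $u\in Z$. Then $\langle A,X\rangle=0$, and $X_{ij}=0$ whenever $i\ne j$ are not adjacent. Hence, in any decomposition of $X$, every vector is supported on a clique and is a zero of $A$. Those $X$ with $\cpr(X)<d$ therefore lie in finitely many subspaces of dimension less than $d$, which cannot cover a $d$-dimensional cone.
\end{proof}

Our matrices have unit diagonal and off-diagonal entries $A_{ij}=\cos\phi_{ij}$, with $\phi_{ij}\in(0,\pi)$. The \emph{perimeter} of a triple $\{i,j,k\}$ is $\phi_{ij}+\phi_{ik}+\phi_{jk}$, and the triple is \emph{tight} if its perimeter is $2\pi$. We recall that three such angles are the mutual angles of unit vectors in $\R^3$, i.e., the triple is semidefinite, if and only if they satisfy the triangle inequalities and the perimeter is at most $2\pi$.

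\begin{lemma}\label{triple}
A triple of perimeter less than $2\pi$ is copositive and supports no zero. A tight triple $\{i,j,k\}$ is semidefinite, and supports exactly one zero,
\begin{equation}\label{sine}
(u_i,u_j,u_k)=(\sin\phi_{jk},\sin\phi_{ik},\sin\phi_{ij}).
\end{equation}
If $B$ has zero diagonal and off-diagonal entries $B_{ij}=\psi_{ij}\sin\phi_{ij}$, then for this zero
\begin{equation}\label{lin}
B(u)=0\quad\Longleftrightarrow\quad\psi_{ij}+\psi_{ik}+\psi_{jk}=0.
\end{equation}
\end{lemma}
\begin{proof}
The submatrix of a tight triple is the Gram matrix of three unit vectors which positively span a plane, and \eqref{sine} is their unique linear relation. Substitution gives \eqref{lin}.

Let the perimeter be less than $2\pi$. If the triangle inequalities hold, we have the Gram matrix of three unit vectors. They satisfy no non-negative relation, since this would force an angle $\pi$ or perimeter $2\pi$. If, say, $\phi_{ij}>\phi_{ik}+\phi_{jk}$, we replace $\phi_{ik}$ by $\phi_{ij}-\phi_{jk}$. This decreases an entry of the matrix and leads to the previous case.
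\end{proof}

\subsection{Relation to compatible cones}

Let $x_1<\cdots<x_N$ and $\Delta_a=\prod_{b\ne a}(x_a-x_b)$. Consider the cone of polynomials $P$ of degree at most $N-3$ with $P(x_a)\ge0$ for all $a$. Its normals lie on the rational normal curve, the factorization curve of the Veronese factorization structure \cite{Pucek}, and it is dual to the cone over a cyclic polytope. The Vandermonde identities say that $\sum_aQ(x_a)/\Delta_a=0$ whenever $\deg Q\le N-2$. Hence the coordinates $u_a=P(x_a)/|\Delta_a|$ identify our cone with
\begin{equation}\label{cone}
\Big\{u\in\R^N_{\ge0}:\ \sum_a(-1)^au_a=\sum_a(-1)^ax_au_a=0\Big\}.
\end{equation}
By Gale's evenness condition \cite{Gale}, an extremal ray is spanned by a polynomial which vanishes at all but three of the points, any two of these three being separated by an even number of roots.

\begin{defn}
A triple $a<b<c$ in $[N]$ is \emph{alternating} if $b-a$ and $c-b$ are odd.
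\end{defn}

The extremal rays of \eqref{cone} are thus supported on the alternating triples. With $x_a=\tan\theta_a$, and after rescaling the coordinates, \eqref{cone} is the whole zero set of the positive semidefinite matrix with entries $(-1)^{b-a}\cos(\theta_b-\theta_a)$. We now shorten the angles $\theta_b-\theta_a$ by amounts which are additive precisely on alternating triples.

\subsection{Gale matrices and their zeros}

\begin{defn}\label{galedef}
Let $N\ge5$ and $\delta>0$, and let $\theta_1,\ldots,\theta_N$ satisfy $\theta_{a+1}-\theta_a>\delta/2$ and $\theta_N-\theta_1<\pi/2$. For $a<b$ set
\[
\begin{array}{lll}
d_{ab}=\theta_b-\theta_a-\delta/2,\quad&\phi_{ab}=\pi-d_{ab},\quad&\text{if $b-a$ is odd},\\[2pt]
d_{ab}=\theta_b-\theta_a-\delta,&\phi_{ab}=d_{ab},&\text{if $b-a$ is even}.
\end{array}
\]
The \emph{Gale matrix} has unit diagonal and entries $A_{ab}=\cos\phi_{ab}=(-1)^{b-a}\cos d_{ab}$.
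\end{defn}

\begin{lemma}\label{galetriples}
In a Gale matrix, alternating triples are tight. Every other triple has perimeter less than $2\pi$, and is not semidefinite.
\end{lemma}
\begin{proof}
All $d_{ab}$ lie in $(0,\pi/2)$. For $a<b<c$, the number $d_{ac}-d_{ab}-d_{bc}$ is $0$ if the triple is alternating, and $\delta$ otherwise. In the first case the perimeter is $2\pi$.

In the second case the angles $d_{ab},d_{bc},d_{ac}$ violate a triangle inequality. The submatrix is conjugate to $(\cos d_{ij})$ by a diagonal matrix of signs, and so it is not semidefinite. Its perimeter is one of
\[
d_{ab}+d_{bc}+d_{ac},\qquad 2\pi+d_{ab}-d_{bc}-d_{ac},\qquad 2\pi+d_{bc}-d_{ab}-d_{ac},
\]
each of which is less than $2\pi$.
\end{proof}

For later use we allow one additional index in the next statement.

\begin{proposition}\label{ext}
A Gale matrix is copositive, and its zeros are those of the alternating triples. Suppose that it is extended to $[N]\cup\{x\}$ by $A_{xx}=1$ and $A_{xa}=\cos\phi_{xa}$, $\phi_{xa}\in(0,\pi)$, so that
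\begin{enumerate}
\item[(a)] every triple containing $x$ has perimeter at most $2\pi$,
\item[(b)] $(Au)_x>0$ for the zero $u$ of every alternating triple.
\end{enumerate}
Then the extension is copositive, and its zeros are those of the tight triples.
\end{proposition}
\begin{proof}
We treat both cases at once. Any four elements of $[N]$ contain a triple which is not alternating. If $u$ is the zero of an alternating triple, then this triple together with $x$ is not semidefinite, since $A(u)=0$ would force $(Au)_x=0$. By Lemma \ref{galetriples}, semidefinite sets therefore have at most three elements. The description of the zeros follows from Lemma \ref{triple} once $A$ is known to be copositive.

Suppose it is not, and let $w\ge0$ with $A(w)<0$ have minimal support $S$. Every proper subset of $S$ is semidefinite, by the following standard argument (cf.\ \cite{CHL}). If $z$ is supported on a proper subset and $A(z)<0$, choose its sign so that $w^tAz\le0$. Then $A$ is negative on the segment from $w$ to $z$. This segment contains a non-negative vector of smaller support than $w$, a contradiction.

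Hence $|S|\le4$, while $|S|\ge4$ by Lemma \ref{triple}. All triples in $S\cap[N]$ are alternating, so $S$ consists of $x$ and an alternating triple. If $u$ is the zero of this triple, then $Au$ vanishes on the triple, and
\[
A(w-tu)=A(w)-2t\,w_x(Au)_x<0\qquad\text{for }t\ge0.
\]
The largest $t$ with $w-tu\ge0$ contradicts the minimality of $S$.
\end{proof}

It remains to find the linear relations among the squares of the zeros.

\begin{lemma}\label{linear}
Suppose that $\psi_{ab}+\psi_{bc}+\psi_{ac}=0$ for all alternating triples in $[N]$. Then there are $m$ and $\xi_1=0,\xi_2,\ldots,\xi_N$, depending linearly on $\psi$, such that for $a<b$
\begin{equation}\label{xi}
\psi_{ab}=\begin{cases}-(\xi_b-\xi_a-m)&\text{if $b-a$ is odd},\\ \xi_b-\xi_a-2m&\text{if $b-a$ is even},\end{cases}
\end{equation}
with the possible exception of $(a,b)=(1,N)$ when $N$ is even.
\end{lemma}
\begin{proof}
The right hand side of \eqref{xi} solves the equations. Put $2m=\psi_{12}+\psi_{23}+\psi_{34}-\psi_{14}$, and define $\xi$ by \eqref{xi} for the pairs $(a,a+1)$. After subtracting this solution we may assume $\psi_{a,a+1}=\psi_{14}=0$, and we must show that $\psi$ vanishes.

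Comparing the triples $(a,a+1,a+4)$ and $(a,a+3,a+4)$ gives $\psi_{a+1,a+4}=\psi_{a,a+3}$, so $\psi$ vanishes on pairs at distance three. Let $\ell\ge5$ be odd. If $a+\ell<N$, the triples $(a,a+\ell,a+\ell+1)$ and $(a,a+3,a+\ell+1)$ give
\[
\psi_{a,a+\ell}=\psi_{a+3,a+\ell+1},
\]
which is zero by induction on $\ell$. The case $a>1$ is symmetric. Finally, if $c-a$ is even, then $\psi_{ac}=-\psi_{a,a+1}-\psi_{a+1,c}=0$.
\end{proof}

\begin{thm}\label{simple}
Let $n\ge5$. Then $p_n\ge n(n-3)/2$ if $n$ is odd, and $p_n\ge n(n-3)/2-1$ if $n$ is even.
\end{thm}
\begin{proof}
Take a Gale matrix with $N=n$, and consider the space of all $B$ with $B(u)=0$ for each of its zeros. By \eqref{lin} and Lemma \ref{linear}, the subspace of matrices with zero diagonal has dimension at most $n$ for odd $n$, and at most $n+1$ for even $n$. The whole space thus has dimension at most $2n$ or $2n+1$, respectively. It is the orthogonal complement of the span of the $uu^t$ in a space of dimension $\binom{n+1}2$. Apply Proposition \ref{ext} and Lemma \ref{principle}, with $G$ the complete graph.
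\end{proof}

\section{Diagonal scalings and the upper bound}\label{s2}

A zero $u$ of a copositive matrix $A$ satisfies the $n$ quadratic equations $u_i(Au)_i=0$, which express that $A(u)$ cannot be decreased by rescaling a coordinate. They suggest that about $n$ terms can be saved in Carath\'eodory's theorem. The difficulty is that these equations need not be independent, for instance when $A$ has few non-zero entries. We therefore descend through a chain of faces, and record which scalings are still available at each step.

\subsection{Invariant faces}

Let $\cP$ be a partition of $[n]$ into blocks. For $J\in\cP$, let $u_J$ be obtained from $u$ by setting the coordinates outside $J$ to zero.

\begin{defn}
A non-empty closed set $Z\subset\R^n_{\ge0}$ is \emph{$\cP$-invariant} if $\sum_Js_Ju_J\in Z$ for all $u\in Z$ and all $s_J\ge0$. We denote by $C(Z)$ the convex cone generated by the $uu^t$, $u\in Z$, and by $d(Z)$ its dimension. Given $X$, join two distinct blocks $I,J$ if $X$ has a non-zero entry in $I\times J$. We let $r(X,\cP)$ be $|\cP|$ minus the number of components of this graph.
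\end{defn}

The cone $C(Z)$ is closed, because its elements of trace one form the convex hull of a compact set.

\begin{proposition}\label{cara}
Let $Z$ be $\cP$-invariant and $X\in C(Z)$. Then $X$ is a sum of at most $d(Z)-r(X,\cP)$ matrices $uu^t$ with $u\in Z$. If $X$ is not in the relative interior of $C(Z)$, then one term fewer suffices.
\end{proposition}
\begin{proof}
Write $d=d(Z)$ and $r=r(X,\cP)$. We use induction on $d$, the case $d=0$ being trivial.

Suppose first that $X$ is not in the relative interior. Then there is an $A$ with $\langle A,X\rangle=0$ whose quadratic form is non-negative, but not identically zero, on $Z$. Decompose this form as
\[
A(u)=\sum_JA_J(u)+\sum_{\{I,J\}}A_{IJ}(u),
\]
where $A_J(u)=A(u_J)$, and $A_{IJ}(u)=2u_I^tAu_J$ for $I\ne J$. Let $\cA$ be the set of blocks $J$ such that $A_J$ is not identically zero on $Z$. If $J\notin\cA$ and $u\in Z$, then
\[
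0\le A(u_I+su_J)=A_I(u)+sA_{IJ}(u)\qquad\text{for all }s\ge0,
\]
so $A_{IJ}\ge0$ on $Z$. The form $A'(u)=A(\sum_{J\in\cA}u_J)$ is non-negative on $Z$ too. On $Z$, the form $A$ is the sum of $A'$ and of those $A_{IJ}$ with $\{I,J\}\not\subset\cA$. Hence all these forms vanish on every vector in a decomposition of $X$ over $Z$.

If $\cA$ is empty, some $A_{IJ}$ is not identically zero on $Z$. The set $Z'=\{u\in Z:A_{IJ}(u)=0\}$ is $\cP$-invariant, $X\in C(Z')$, and $d(Z')\le d-1$. By induction, $d-1-r$ terms suffice.

If $\cA$ is not empty, let $Z'=\{u\in Z:A'(u)=0\}$, and let $\cP'$ be obtained from $\cP$ by merging the blocks in $\cA$. Then $Z'$ is $\cP'$-invariant and $X\in C(Z')$. Merging does not increase the number of components, so
\[
r(X,\cP')\ge r-|\cA|+1.
\]
For $u\in Z'$, the function $s\mapsto A'(\sum_Js_Ju_J)$ has a minimum at $s=(1,\ldots,1)$. Thus the quadratic forms
\[
R_J=2A_J+\sum_{I\in\cA\setminus\{J\}}A_{IJ},\qquad J\in\cA,
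\]
vanish on $Z'$. They are linearly independent on $Z$. Indeed, if $u\in Z$ has $A_J(u)\ne0$, then $u_J\in Z$ satisfies $R_J(u_J)\ne0$, and $R_I(u_J)=0$ for $I\ne J$. Therefore $d(Z')\le d-|\cA|$, and by induction $d(Z')-r(X,\cP')\le d-r-1$ terms suffice.

Suppose now that $X$ is in the relative interior. By invariance, $Z$ contains a non-zero $u$ supported on a single block. Let $t$ be maximal with $X'=X-tuu^t\in C(Z)$. Then $X'$ is not in the relative interior, and $r(X',\cP)=r$. By the first part, $X'$ is a sum of at most $d-r-1$ terms, and hence $X$ is a sum of at most $d-r$.
\end{proof}

\subsection{The upper bound}

The \emph{graph} of $X$ has vertex set $[n]$, and an edge $ij$ whenever $i\ne j$ and $X_{ij}\ne0$.

\begin{thm}\label{graph}
If the graph of a completely positive matrix $X$ has $e$ edges and $c$ components, then $\cpr(X)\le e+c$.
\end{thm}
\begin{proof}
Let $Z$ consist of the non-negative vectors supported on cliques of the graph, and let $\cP$ be the partition into singletons. Then $X\in C(Z)$, $d(Z)=n+e$ and $r(X,\cP)=n-c$, so Proposition \ref{cara} applies.
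\end{proof}

To save one more term we use that $p_n$ is attained on the boundary of the completely positive cone. This is known \cite{SBJS}, and we include the short argument.

\begin{thm}\label{upper}
For $n\ge3$ we have $p_n\le\binom n2$.
\end{thm}
\begin{proof}
The matrices of cp-rank less than $p_n$ form a closed set, so $p_n$ is attained at an interior point $X$ of the completely positive cone. Let $E_{12}$ be the matrix unit, and put
\[
X_t=(I-tE_{12})X(I-tE_{12})^t.
\]
The $(1,2)$ entry of $X_t$ is negative for large $t$, so $X_t$ lies on the boundary for some $t>0$. Since $(I-tE_{12})^{-1}=I+tE_{12}$ is non-negative, $\cpr(X)\le\cpr(X_t)$.

If the graph of $X_t$ is complete, the second part of Proposition \ref{cara}, with $Z=\R^n_{\ge0}$ and the partition into singletons, gives
\[
\cpr(X_t)\le\binom{n+1}2-(n-1)-1=\binom n2.
\]
Otherwise we use Theorem \ref{graph}. Adding an edge never decreases $e+c$, and the complete graph with one edge removed has $e+c=\binom n2$ when $n\ge3$.
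\end{proof}

\section{Rigid extensions of Gale matrices}\label{s3}

The gap of about $n$ between Theorems \ref{simple} and \ref{upper} is due to the parameters $\xi_a$ of Lemma \ref{linear}, which are the infinitesimal motions of the points $\theta_a$. This section removes them by adding at most fifteen \emph{auxiliary indices} to a Gale matrix.

Two of these, the \emph{pins}, form tight triples with consecutive pairs $a,a+1$, and this fixes the gaps $\theta_{a+1}-\theta_a$. For it to work, the rows of the pins must themselves be determined by the $\theta_a$ through further zeros. The rows of the \emph{rulers} are determined directly, those of the \emph{relays} by the rulers, and those of the pins by the relays.

Throughout, $N\ge5$ is odd and fixed, $\varepsilon=1/(2N)$, and $\delta>0$ is sufficiently small in terms of $N$. Implied constants may depend on $N$. The \emph{class} of $a\in[N]$ is the sign $e(a)=(-1)^{a-1}$.

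\subsection{The construction}

To each auxiliary index $x$ and each class $e\in\{+,-\}$ we attach a function $\Phi_x^e(\theta)$ with values in $(0,\pi)$, which is smooth in $(\theta,\delta)$ near $(0,0)$. It defines the row of $x$ by
\[
A_{xx}=1,\qquad A_{xa}=\cos\phi_{xa},\qquad\phi_{xa}=\Phi_x^{e(a)}(\theta_a).
\]
Rulers and pins will be \emph{balanced}, which means that
\begin{equation}\label{balanced}
\Phi_x^e(\theta)=\alpha_e+es\theta-\beta\delta+O(\theta^2+\delta^2),\qquad\alpha_++\alpha_-=\pi,
\end{equation}
for some constants $\alpha_\pm\in(0,\pi)$, $s$ and $\beta$ depending on $x$. We also specify twelve sets $\tau$ of auxiliary indices, called \emph{links}. Each comes with a class $f$, with unit vectors $v_x$ for $x\in\tau$, and with a curve $\zeta(\theta)$ of unit vectors.

\subsubsection*{Relays}
There are four relays $r_{f,\sigma}$, where $f,\sigma\in\{+,-\}$. For $r=r_{f,\sigma}$ put
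\[
\Phi_r^f(\theta)=\frac{2\pi}3+\sigma\theta,\qquad\Phi_r^{-f}(\theta)=\frac\pi4+\theta.
\]
Relays are not balanced, and we record that
\begin{equation}\label{nu}
\cos\Phi_r^+(0)+\cos\Phi_r^-(0)=\nu:=\frac{\sqrt2-1}2>0.
\end{equation}

\subsubsection*{Rulers}
A ruler is an index for which \eqref{balanced} holds without error term, with $s=\pm1$ and $\beta=1/4$. For each relay $r$ and each class $f$, let $\kappa=\pm1$ be the slope of $\Phi_r^f$, and take one ruler $p$ with
\[
\Phi_p^f(\theta)=\frac{5\pi}6-\kappa\theta-\frac\delta4.
\]
The set $\{p,r\}$ is a link of class $f$. Its vectors $v_p$, $v_r$ and $\zeta(\theta)$ lie in the plane, at polar angles $5\pi/6-\delta/4$, $-\Phi_r^f(0)$ and $\kappa\theta$, respectively. They positively span the plane, because $5\pi/6+\Phi_r^f(0)>\pi$. This gives eight rulers. We optionally add a ninth, with $\alpha_\pm=\pi/2$ and $s=1$, which belongs to no link.

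\subsubsection*{Pins}
There are two pins $j_\sigma$, where $\sigma\in\{+,-\}$. For $j=j_\sigma$ put
\begin{equation}\label{pin}
s=\sigma(1-\varepsilon),\qquad\beta=\frac14-\frac\varepsilon2.
\end{equation}
For each class $f$, the set $\{j,r_{f,+},r_{f,-}\}$ is a link of class $f$. Choose $\omega\in(0,\pi/2)$ with $\sin\omega-\cos\omega=fs$, which is possible as $|s|<1$. The vectors of this link are
\begin{gather*}
v_{r_{f,+}}=\Big(\frac{\sqrt3}2,0,-\frac12\Big),\qquad v_{r_{f,-}}=\Big(0,\frac{\sqrt3}2,-\frac12\Big),\\
v_j=\big(-\cos\omega\cos(\beta\delta),\,-\sin\omega\cos(\beta\delta),\,\sin(\beta\delta)\big).
\end{gather*}
Let $\zeta(\theta)$ be the unit vector near $(0,0,1)$ at angle $2\pi/3\pm\theta$ from $v_{r_{f,\pm}}$. By the implicit function theorem it is smooth, with $\zeta(0)=(0,0,1)$ and $\zeta'(0)=(-1,1,0)$. We define $\Phi_j^f(\theta)$ to be the angle between $v_j$ and $\zeta(\theta)$. Then
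\[
\cos\Phi_j^f(\theta)=\beta\delta-fs\theta+O(\theta^2+\delta^2),
\]
so $j$ is balanced, with $\alpha_\pm=\pi/2$ and with the constants \eqref{pin}. At $\delta=0$ the three vectors $v_x$ are linearly independent, and
\[
-\zeta(0)=\frac{2\cos\omega\,v_{r_{f,+}}+2\sin\omega\,v_{r_{f,-}}+\sqrt3\,v_j}{\cos\omega+\sin\omega}.
\]

\medskip
Every link $\tau$, of class $f$, thus consists of one balanced index and one or two relays, and has the following property for small $\theta$ and $\delta\ge0$.
\begin{enumerate}
\item[(L)] The vectors $v_x$, $x\in\tau$, are linearly independent, $-\zeta(\theta)$ is a combination of them with positive coefficients, and $\langle v_x,\zeta(\theta)\rangle=\cos\Phi_x^f(\theta)$.
\end{enumerate}
For $x,y$ in a common link we put $A_{xy}=\langle v_x,v_y\rangle$. The only pairs lying in two links are the pairs $\{r_{f,+},r_{f,-}\}$, and both links give the value $1/4$. The remaining entries between auxiliary indices play no role, and we set them to zero.

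Let $G$ be the graph in which two distinct indices are adjacent, unless both are auxiliary and they lie in no common link. Its maximal cliques are the sets $[N]\cup\tau$, where $\tau$ is a link or consists of the ninth ruler alone.

It remains to choose the points. Let $\theta_a=\delta t_a$, and let the entries $A_{ab}$ be given by Definition \ref{galedef}. If $x$ is balanced, $a$ is odd and $b$ is even, then \eqref{balanced} gives
\begin{equation}\label{per}
\frac{\phi_{xa}+\phi_{xb}+\phi_{ab}-2\pi}\delta=s(t_a-t_b)-|t_a-t_b|+\frac12-2\beta+O(\delta),
\end{equation}
with no error term if $x$ is a ruler. Write $j(a)=j_-$ for odd $a$, and $j(a)=j_+$ for even $a$.

\begin{lemma}\label{points}
There are smooth functions $t_a(\delta)$ with $t_a(0)=a$, such that $\{j(a),a,a+1\}$ is tight for all $a<N$ and all small $\delta>0$.
\end{lemma}
\begin{proof}
For this triple, the left hand side of \eqref{per} extends to a smooth function of $(\delta,t_a,t_{a+1})$ near $(0,a,a+1)$. By \eqref{pin}, at $\delta=0$ it equals $-\varepsilon(t_{a+1}-t_a-1)$. Put $t_1=1$, and solve for $t_2,\ldots,t_N$ in turn by the implicit function theorem.
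\end{proof}

For small $\delta$ these points satisfy the conditions of Definition \ref{galedef}. The matrix $A$ is now defined, and has order $N+14$ or $N+15$.

\subsection{Copositivity}

We first add one balanced index, and then a whole link.

\begin{lemma}\label{one}
Let $x$ be a ruler or a pin. Then $A$ is copositive on $[N]\cup\{x\}$, and its zeros there are those of the tight triples. If $x$ is a ruler, $a$ is odd, $b$ is even and $s(a-b)>0$, then $\{x,a,b\}$ is tight.
\end{lemma}
\begin{proof}
We verify the hypotheses of Proposition \ref{ext}.

(a) If $a$ and $b$ have the same class $e$, the perimeter of $\{x,a,b\}$ tends to $2\alpha_e<2\pi$ as $\delta\to0$. Let $a$ be odd and $b$ even. For a ruler, \eqref{per} equals $s(t_a-t_b)-|t_a-t_b|$, which is zero if $s(a-b)>0$ and negative otherwise. For the pin $j_\sigma$, \eqref{per} tends to
\[
\sigma(1-\varepsilon)(a-b)-|a-b|+\varepsilon.
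\]
This is negative unless $\sigma(a-b)=1$, and in that case the triple is tight by Lemma \ref{points}.

(b) Let $a<b<c$ be alternating, and put $e=e(a)$, $d=d_{ab}$ and $d'=d_{bc}$. By \eqref{sine}, the zero of this triple is
\[
(u_a,u_b,u_c)=(d',d+d',d)+O(\delta^3).
\]
By \eqref{balanced}, for $i\in[N]$,
\[
A_{xi}=e(i)\cos\alpha_+-\big(e(i)s\theta_i-\beta\delta\big)\sin\alpha_++O(\delta^2).
\]
Since $\theta_b-\theta_a=d+\delta/2$ and $\theta_c-\theta_b=d'+\delta/2$, we have $d'\theta_a-(d+d')\theta_b+d\theta_c=\delta(d-d')/2$. Therefore
\[
(Au)_x=\delta\sin\alpha_+\Big[2\beta(d+d')-\frac{es}2(d-d')\Big]+O(\delta^3).
\]
As $2\beta\ge1/2-\varepsilon$ and $|s|\le1$, the bracket is at least
\[
\min(d,d')-\varepsilon(d+d')\ge\Big(\frac12-\varepsilon(N-2)+O(\delta)\Big)\delta=\Big(\frac1N+O(\delta)\Big)\delta.
\]
Hence $(Au)_x>0$ for small $\delta$.
\end{proof}

\begin{lemma}\label{half}
Let $\tau$ be a link of class $f$. Then $A$ is copositive on $\tau\cup\{a:e(a)=f\}$. It has exactly one zero there for each $a$ of class $f$, and the support of this zero is $\tau\cup\{a\}$.
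\end{lemma}
\begin{proof}
Let $a<c$ have class $f$. The angle between $\zeta(\theta)$ and the vector of a relay in $\tau$ is an affine function of $\theta$ with slope $\pm1$. By the triangle inequality on the sphere, the angle between $\zeta(\theta_a)$ and $\zeta(\theta_c)$ is at least $\theta_c-\theta_a$, which exceeds $d_{ac}$. Thus
\[
h_{ac}:=A_{ac}-\langle\zeta(\theta_a),\zeta(\theta_c)\rangle>0.
\]
For $u$ supported on the given set, (L) yields
\[
A(u)=\Big|\sum_{x\in\tau}u_xv_x+\sum_au_a\zeta(\theta_a)\Big|^2+2\sum_{a<c}h_{ac}u_au_c.
\]
For $u\ge0$ this is non-negative. It vanishes if and only if at most one $u_a$ is non-zero and the vector sum is zero. The claim follows from (L).
\end{proof}

\begin{proposition}\label{copos}
The matrix $A$ is copositive on every clique of $G$, and has finitely many zeros supported on cliques.
\end{proposition}
\begin{proof}
The ninth ruler is covered by Lemma \ref{one}. Let $\tau$ be a link of class $f$, and let $\Sigma$ be the simplex of non-negative vectors on $[N]\cup\tau$ with coordinate sum one. We claim that, for small $\delta$, a minimiser of $A$ on $\Sigma$ with non-positive value cannot contain both a relay and an index of class $-f$ in its support.

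Granting this, such a minimiser is supported on one of the sets in Lemmas \ref{one} and \ref{half}. So its value is zero, and $A$ is copositive on $[N]\cup\tau$. Every zero in $\Sigma$ is then such a minimiser, and is one of the finitely many zeros in these lemmas.

To prove the claim, let $A^0$ be the limit of $A$ as $\delta\to0$, and take the vectors $v_x$ at $\delta=0$. For $u\in\Sigma$, let $U_e$ be the sum of the $u_a$ of class $e$, let $U_R$ be the sum of the coordinates of the relays, and put
\[
y=\sum_{x\in\tau}u_xv_x+(U_f-U_{-f})\zeta(0).
\]
We have $A^0_{ab}=e(a)e(b)$. Together with (L), \eqref{balanced} and \eqref{nu}, this gives
\begin{equation}\label{limit}
A^0(u)=|y|^2+2\nu\,U_RU_{-f}.
\end{equation}

Suppose that the claim fails for a sequence $\delta\to0$. Passing to a subsequence, we may assume that the minimisers $u^\delta$ converge to some $u\in\Sigma$, and that their supports contain a fixed relay $r$ and a fixed index $a$ of class $-f$. The first order conditions for a minimum give
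\[
(Au^\delta)_r=(Au^\delta)_a=A(u^\delta)\le0.
\]
In the limit, $A^0(u)$, $(A^0u)_r$ and $(A^0u)_a$ are all non-positive. By \eqref{limit}, the first of these forces $y=0$, and then
\[
(A^0u)_r=\nu U_{-f},\qquad(A^0u)_a=\nu U_R.
\]
Hence $U_{-f}=U_R=0$. Now $y=0$ reads $\sum_xu_xv_x=-U_f\zeta(0)$. By (L), either $U_f>0$ and all $u_x$ are positive, contradicting $U_R=0$, or $u=0$, contradicting $u\in\Sigma$.
\end{proof}

\subsection{Rigidity and the lower bound}

We have found four families of zeros supported on cliques. Their supports are
\begin{enumerate}
\item[(Z1)] the alternating triples,
\item[(Z2)] $\{p,a,b\}$, for a ruler $p$, odd $a$ and even $b$ with $s(a-b)>0$,
\item[(Z3)] $\tau\cup\{a\}$, for a link $\tau$ and an index $a$ of the same class,
\item[(Z4)] $\{j(a),a,a+1\}$, for $a<N$.
\end{enumerate}

\begin{proposition}\label{rigid}
Let $n$ be the order of $A$. The matrices $B$ with $B(u)=0$ for all zeros \emph{(Z1)--(Z4)} form a space of dimension at most $n+124$.
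\end{proposition}
\begin{proof}
We impose at most $n+124$ linear conditions on such a $B$, and show that they force $B=0$.

First we require that $B$ vanish on the diagonal and on all pairs of auxiliary indices. These are at most $n+\binom{15}2=n+105$ conditions. Write the remaining entries as $B_{ij}=\psi_{ij}\sin\phi_{ij}$. By (Z1), \eqref{lin} and Lemma \ref{linear}, the $\psi_{ab}$ are given by \eqref{xi}, without exception as $N$ is odd. We require $m=0$, which is one more condition. Thus
\begin{equation}\label{oddpairs}
\psi_{ab}=\xi_a-\xi_b\qquad\text{for }a<b\text{ with }b-a\text{ odd}.
\end{equation}
For an auxiliary index $x$ and $a\in[N]$, put
\[
\lambda_{xa}=\big(\Phi_x^{e(a)}\big)'(\theta_a),\qquad\eta_{xa}=\psi_{xa}-\lambda_{xa}\xi_a.
\]
Finally we require $\eta_{p1}=\eta_{pN}=0$ for each ruler $p$. These are at most $18$ conditions, which brings the total to at most $n+124$. We now show that all $\eta_{xa}$ vanish.

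Let $p$ be a ruler, so that $\lambda_{pa}=e(a)s$. For a triple (Z2), \eqref{oddpairs} gives $\psi_{ab}=-s(\xi_a-\xi_b)$, and \eqref{lin} becomes
\[
\eta_{pa}+\eta_{pb}=0.
\]
If $s=1$, we take $a=N$ to get $\eta_{pb}=0$ for all even $b$, and then $b=2$ to get $\eta_{pa}=0$ for all odd $a\ge3$. If $s=-1$, we take $a=1$ and then $b=N-1$. In both cases the one remaining value is zero by assumption.

Let $u$ be the zero (Z3) supported on $\tau\cup\{a\}$, so that $\sum_{x\in\tau}u_xv_x+u_a\zeta(\theta_a)=0$. Taking the inner product with $\zeta'(\theta_a)$, which is orthogonal to $\zeta(\theta_a)$, and using (L), we find
\[
\sum_{x\in\tau}u_x\lambda_{xa}\sin\phi_{xa}=0.
\]
On the other hand, $B(u)=0$ reads $\sum_{x\in\tau}u_x\psi_{xa}\sin\phi_{xa}=0$. Therefore
\[
\sum_{x\in\tau}u_x\eta_{xa}\sin\phi_{xa}=0,
\]
where all coefficients $u_x\sin\phi_{xa}$ are positive. Every relay lies in a link $\{p,r\}$ of each class, so $\eta_{ra}=0$ for all relays $r$ and all $a$. Every pin lies in a link with two relays for each class, so $\eta_{ja}=0$ for both pins $j$ and all $a$.

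With $j=j(a)$, the zero (Z4) now gives, by \eqref{lin} and \eqref{oddpairs},
\[
(1+\lambda_{ja})\,\xi_a=(1-\lambda_{j,a+1})\,\xi_{a+1}.
\]
As $\delta\to0$, $|\lambda_{j,a+1}|$ tends to $1-\varepsilon$, so the coefficient on the right is non-zero. Since $\xi_1=0$, all $\xi_a$ vanish. Hence all $\psi_{ab}$ and $\psi_{xa}$ vanish, and $B=0$.
\end{proof}

\begin{thm}\label{lower}
For all $n\ge3$ we have $p_n\ge\binom n2-124$.
\end{thm}
\begin{proof}
For $n\le16$ the bound is negative, and for $n=17,18$ it follows from Theorem \ref{simple}. Let $n\ge19$. Take $N=n-14$ if $n$ is odd, and take $N=n-15$ together with the ninth ruler if $n$ is even. By Proposition \ref{copos}, Lemma \ref{principle} applies to $A$ and $G$. By Proposition \ref{rigid}, the squares of the zeros span a space of dimension at least
\[
\binom{n+1}2-n-124=\binom n2-124.\qedhere
\]
\end{proof}

Theorems \ref{upper} and \ref{lower} together prove \eqref{main}. Most of the constant $124$ comes from the entries between auxiliary indices, which we made no attempt to determine by zeros. The upper bound is not attained for $n=4,5$, where $p_4=4$ and $p_5=6$, but the following remains open.

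\begin{question}
Is $p_n=\binom n2$ for all sufficiently large $n$?
\end{question}

\end{document}
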